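# On the order of the BEC transition in weakly interacting gases predicted by conserving approximations of any order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conserving (Φ-derivable) approximations of arbitrary finite order are examined as descriptions of the approach to Bose-Einstein condensation (BEC) in three dimensions. A second-order transition requires the gap $\Sigma(0,0)-\mu$ of the normal phase to close. We prove that it stays bounded away from zero at every order $n\ge2$, for any temperature and any repulsive contact coupling. We assume that the momentum distribution decreases near zero momentum, that the noncritical modes stay regular and, for even $n$, that the solution is stable. In the classical-field theory the smallest possible gap is of order $(a/\lambda_T)^2k_BT$, uniformly in the cutoff. The same lower bound holds there for the particle-hole and fluctuation-exchange resummations. The absence of a second-order transition, known for several mean-field theories, is therefore not cured by any finite number of self-consistent corrections.

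## 1. Introduction

Condensation of a weakly interacting Bose gas breaks a $U(1)$ symmetry and is expected to be a second-order transition. Approximate theories have difficulty reproducing this. Olivares-Quiroz and Romero-Rochin [1] computed isotherms $\mu(\rho,T)$ in the Hartree-Fock (HF), Popov, Yukalov-Yukalova and $t$-matrix theories, and concluded that none of the four gives a second-order transition. Yukalov and Yukalova [2] contested this for their own scheme. For the variational Hartree-Fock-Bogoliubov theory, Napiórkowski, Reuvers and Solovej [3] proved that the transition is of first order in the dilute limit.

The systematic way to improve on HF is the hierarchy of conserving approximations [4]. Its $n$th member keeps all skeleton diagrams with at most $n$ vertices, and HF is the case $n=1$. Baym et al. [5] used $n=2$ to estimate the shift of the critical temperature, assuming a continuous transition. Tsutsui and Kita [6] then found numerically that this approximation is multiple valued. They also found no solution approaching criticality in the particle-hole and fluctuation-exchange (FLEX) resummations, while the ladder resummation appeared continuous. Related infrared failures of the second-order truncation occur in relativistic models [7,8]. Expansions in the coupling are generally expected to fail near criticality, which motivates the $1/N$ schemes of [9,10]. We know of no proof that the failure persists in the self-consistent theory at every order.

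In this work we give such a proof. At odd orders $n\ge3$, no solution with a decreasing momentum distribution comes close to criticality. At even orders, any such solution that comes close is unstable. We also prove the corresponding statement for the particle-hole and FLEX resummations, and we show that our bound has the optimal order of magnitude. No scaling form is assumed for the propagator.

The proof is organized around the bubble diagram. If the bubble is bounded, the inverse propagator rises at most like $k^{3/2}$, and closing the gap would make the bubble diverge. If the bubble is large, the highest order retained dominates all others, and either sign of that order leads to a contradiction. The $k^{3/2}$ spectrum and its logarithmic bubble go back to Patashinskii and Pokrovskii [11]. Benedetti [12] used the second variation of the two-particle-irreducible functional to show that certain scale-invariant solutions are unstable. What is added here is a set of estimates valid for all diagrams and all solutions.

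Section 2 defines the approximations and the criteria of criticality and stability, and states the results. Section 3 contains the proofs. Section 4 discusses the consequences for the isotherms.

## 2. Criticality, stability and the conserving description of the Bose gas

We consider bosons of mass $m$ with contact coupling $U_0=4\pi a/m>0$ and momenta $|k|\le\Lambda$. We set $\hbar=k_B=1$ and $\int_k=\int d^3k/(2\pi)^3$, and use $k$ also for $|k|$. The rescaled propagator of the normal phase is

$$
\hat G(k,\omega)=\frac1{k^2+2m[\Sigma(k,\omega)-\mu-i\omega]},\qquad
G(x,\tau)=\sum_\omega\int_k\hat G(k,\omega)\,e^{ik\cdot x-i\omega\tau/T},
$$

with $\omega\in2\pi T\mathbb Z$ and $\tau\in\mathbb R/\mathbb Z$. The density is $\rho=2mT\,G(0,0^-)$. The coupling enters through the inverse length

$$
g=4m^2TU_0=32\pi^2a/\lambda_T^2,\qquad \lambda_T=\sqrt{2\pi/mT}.
$$

The conserving approximation of order $n$ consists of the stationary points of [4]

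$$
\frac{\Omega[G]}{TV}=\sum_\omega\int_k\big[(k^2-2m\mu-2im\omega)\hat G-\ln\hat G\big]+g\,G(0,0^-)^2+\sum_{j=2}^n(-1)^{j+1}g^j\sum_{|\Gamma|=j}c_\Gamma I_\Gamma . \tag{1}
$$

Here $\Gamma$ runs over the skeleton diagrams with $j$ four-valent vertices, that is, those which stay connected when any two lines are cut. The weights $c_\Gamma$ are positive. The amplitude $I_\Gamma$ is the integral, over all vertices but one, of the product of the propagators on the $2j$ lines. We write $I_\Gamma[e\to f]$ when the propagator on line $e$ is replaced by $f$. Every order contains a *ring* diagram, in which the vertices form a cycle and neighbours are joined by two lines.

Keeping only $\omega=0$ gives the *classical-field theory*, the standard description of the critical region of a dilute gas [5,6].

Let

$$
A(k)=1/\hat G(k,0),\qquad r=A(0)=2m[\Sigma(0,0)-\mu].
$$

The function $2mT/A(k)$ is the static part of the momentum distribution, and $1/r$ measures the susceptibility of the order parameter. A second-order transition requires $r\to0$ along the normal isotherm [5,6]. We use this criterion instead of a divergence of the compressibility $\kappa_T$. The latter is not necessary, since the specific-heat exponent of this universality class is slightly negative [13].

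Fix a radius $0<k_0\le\Lambda$ and write $G=G_s+G'$, where $G_s$ contains the modes with $\omega=0$ and $k\le k_0$. We consider solutions with the following properties.

**(i) Single peak.** For $k\le k_0$, $A$ is a positive, continuous, nondecreasing function of $|k|$.

**(ii) Regular noncritical modes.** For a fixed constant $L$,

$$
g\int|G'|^2\,dx\,d\tau\le L,\qquad g^2\int|x|^2|G'|^3\,dx\,d\tau\le L .
$$

The radius $k_0$ may be arbitrarily small, provided it stays fixed as the transition is approached. Condition (ii) is mild. It holds if each frequency component of $\hat G'$ is radial, with total variation in $|k|$ of order $(1+|\omega|/T)^{-1}$. Each component then decays like $|x|^{-2}$, and the Hausdorff-Young inequality in $\tau$ gives (ii). The ideal gas has this property up to its critical point. In the classical-field theory with $k_0=\Lambda$ we have $G'=0$, and (ii) is empty.

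Stationarity of (1) gives the Dyson equation. Subtracting its value at $k=0$ and averaging over directions, we obtain for $k\le k_0$

$$
A(k)=r+k^2+\sum_{j=2}^n(-1)^jg^jD_j(k),\qquad
D_j(k)=\sum_{|\Gamma|=j}c_\Gamma\sum_eI_\Gamma\Big[e\to1-\frac{\sin k|x|}{k|x|}\Big]. \tag{2}
$$

The second variation of (1) in a static direction $\psi$ is

$$
Q(\psi)=\int_k\hat\psi^2A^2+2g\psi(0)^2+\sum_{j=2}^n(-1)^{j+1}g^jH_j,\qquad
H_j=\sum_{|\Gamma|=j}c_\Gamma\sum_{e\ne e'}I_\Gamma[e,e'\to\psi]. \tag{3}
$$

**(iii) Stability.** $Q(\psi)\ge0$ for every bounded, real, radial $\hat\psi$ supported in $k\le k_0$.

In the classical-field theory, (iii) is necessary for a local minimum of $\Omega$. In the quantum theory we take it as the definition of stability against static variations.

**Theorem 1.** *Let $n\ge2$. Every solution of the approximation of order $n$ that satisfies (i), (ii) and, if $n$ is even, (iii) obeys*

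$$
r\ge c\,g^2,
$$

*where $c>0$ depends only on $n$, $L$ and $k_0/g$. In the classical-field theory with $k_0=\Lambda\ge g$, the constant depends only on $n$.*

Equivalently, $\Sigma(0,0)-\mu\ge c'(a/\lambda_T)^2T$. The gap cannot close, and so no second-order transition is reached.

For the resummed theories we work in the classical-field theory with $k_0=\Lambda$. Define the bubble $\Pi(q)=\int_k\hat G_s(k)\hat G_s(k+q)$. The Dyson equation is [6]

$$
A(k)=r+k^2+S(k)-S(0),\qquad S(k)=\int_q\hat G_s(q+k)F(q), \tag{4}
$$

with $F=g\,\mathcal K(g\Pi)$. The second-order, ladder, particle-hole and FLEX kernels are

$$
\mathcal K_2=-2t,\quad \mathcal K_{\rm pp}=-\frac{2t}{1+t},\quad
\mathcal K_{\rm ph}=-2t+\frac{8t^2}{1+2t},\quad
\mathcal K_{\rm FLEX}=\mathcal K_{\rm ph}+\frac{2t^2}{1+t}.
$$

**Theorem 2.** *Let $\Lambda\ge g$. Every solution of the particle-hole or FLEX equation that satisfies (i) obeys $r\ge cg^2$, with an absolute constant $c>0$.*

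The following statement shows that the order $g^2$ in Theorem 1 is optimal, and that (iii) cannot be dropped for $n=2$.

**Proposition 3.** *Consider the classical-field theory with $k_0=\Lambda\ge g$.*

*(a) For each $n\ge 2$ there is $C_n$ such that every $r\ge C_ng^2$ is attained, at some $\mu$, by a solution satisfying (i) and (iii).*

*(b) For $\mathcal K_2$ and $\mathcal K_{\rm pp}$, every $r>0$ is attained by a solution satisfying (i), with $A(k)\ge r+k^2$.*

## 3. BEC transition within conserving approximations

We choose the unit of length so that $g=1$. By the *classical case* we mean $G'=0$ and $k_0=\Lambda\ge1$. We put $\epsilon=0$ in that case and $\epsilon=1$ otherwise. The positive constants $c,C$ may change from line to line. They depend on $n$, and on $L$ and $k_0$ only when $\epsilon=1$.

### 3.1 Estimates common to all orders

Let $w_k(x)=\min(k^{-2},|x|^2)$, so that $w_0=|x|^2$.

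**Lemma 1.** *Let $\Gamma$ be a skeleton diagram with $j\ge2$ vertices, and let $I$ be its amplitude with a function $f_e$ on each line.*

*(a) For any two distinct lines $e_0,e_1$,*

$$
|I|\le\|f_{e_0}\|_\infty\|f_{e_1}\|_\infty\prod_{e\ne e_0,e_1}\|f_e\|_2 .
$$

*(b) If $|f_{e_0}|\le w_k$, then*

$$
|I|\le j^2\sum_P\ \prod_{e\in P}\|w_k^{1/3}f_e\|_3\prod_{e\notin P\cup\{e_0\}}\|f_e\|_2,
$$

*where $P$ runs over the triples of lines other than $e_0$.*

*Proof.* All vertices have even degree, so every cut contains an even number of lines. For a skeleton diagram this number is at least four.

(a) The theorem of Nash-Williams and Tutte [14] states that a multigraph has two edge-disjoint spanning trees if every partition of its vertices into $s$ parts is crossed by at least $2(s-1)$ edges. In $\Gamma$, a partition into $s\ge2$ parts is crossed by at least $2s$ lines. The condition therefore survives the removal of $e_0$ and $e_1$, and the remaining $2j-2$ lines form two spanning trees. Apply the Cauchy-Schwarz inequality to the two trees. The integral over a tree factorizes into integrals over its lines, which proves (a).

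(b) By Menger's theorem, the ends of $e_0$ are joined by three edge-disjoint paths that avoid $e_0$. Each path contains a line whose spatial length is at least $1/j$ times that of $e_0$. Hence

$$
w_k(x_{e_0})\le j^2\sum_P\prod_{e\in P}w_k(x_e)^{1/3}.
$$

Fix $P$, put $u_e=w_k^{1/3}|f_e|$, and write

$$
\prod_{e\in P}u_e=\prod_{e\in P}\Big(\prod_{e'\in P\setminus\{e\}}u_{e'}^{3/2}\Big)^{1/3}.
$$

Apply Hölder's inequality to these three factors, with the remaining lines as weight. Bound each resulting integral by (a), with the constant function $1$ on $e_0$ and on $e$. Since $\|u^{3/2}\|_2=\|u\|_3^{3/2}$, this gives (b). ∎

By (i), $\hat G_s$ is a positive superposition of indicator functions of balls. That is, $\hat G_s(k)=\nu([k,k_0])$ for a finite positive measure $\nu$ on $(0,k_0]$. For $i\ge0$ define

$$
\kappa_i=(2/3)^ik_0,\qquad J_i=(\kappa_{i+1},\kappa_i],\qquad\beta_i=\kappa_i^{3/2}\nu(J_i),
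$$

$$
b=\sum_i\beta_i^2,\qquad z(k)=\sum_i\min(k^{-2},\kappa_i^{-2})\,\kappa_i^{3/2}\beta_i^3,\qquad z=z(0)=\sum_i\kappa_i^{-1/2}\beta_i^3 .
$$

These sums are finite because $\nu$ has total mass $1/r$. The number $b$ measures the size of the bubble. Let $p$ be the smallest index with $\sum_{i\le p}\beta_i^2\ge b/2$. Then also $\sum_{i\ge p}\beta_i^2\ge b/2$.

**Lemma 2.**

*(a) $\|G_s\|_2^2\le Cb$ and $\|w_k^{1/3}G_s\|_3^3\le Cz(k)$.*

*(b) $\Pi$ is radial, nonincreasing, Lipschitz, and continuously differentiable for $q>0$. Moreover,*

$$
\Pi(q)\ge c\sum_{l\le i}\beta_l^2\quad(q\le\kappa_i),\qquad
c\,\kappa_i^{-1}\beta_i^2\le-\Pi'(q)\le C\kappa_i^{-1}b\quad(q\in J_i).
$$

*(c) $\sum_{i\ge p}\kappa_i^{-1/2}\beta_i^3\ge cz$ and $z\ge c\,\kappa_p^{-1/2}b^{3/2}$.*

*(d) $\hat G_s(k)\le Cz^{1/3}k^{-4/3}$.*

*Proof.* (a) First,

$$
\|G_s\|_2^2=\frac1{6\pi^2}\iint\min(\kappa,\kappa')^3\,d\nu\,d\nu\le C\sum_{i,l}(2/3)^{3|i-l|/2}\beta_i\beta_l\le Cb .
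$$

The inverse Fourier transform of a ball of radius $\kappa$ is bounded by $C\min(\kappa^3,\kappa|x|^{-2})$. With $t_i=\kappa_i|x|$ this gives

$$
|G_s(x)|\le C\sum_i\kappa_i^{3/2}\beta_i\min(1,t_i^{-2}).
$$

Since $\sum_i\min(t_i,t_i^{-1})^{1/4}\le C$, Hölder's inequality yields

$$
|G_s(x)|^3\le C\sum_i\kappa_i^{9/2}\beta_i^3\min(t_i^{-1/2},t_i^{-11/2}).
$$

Multiply the $i$th term by $w_k(x)\le\max(1,t_i^2)\min(k^{-2},\kappa_i^{-2})$ and integrate over $x$. The integral converges and gives a factor $C\kappa_i^{-3}$, which proves (a).

(b) $\Pi(q)$ is the $\nu\otimes\nu$ integral of $(2\pi)^{-3}$ times the overlap volume of two balls with radii $\kappa,\kappa'$ and centres a distance $q$ apart. If $\kappa,\kappa'\in J_l$ and $q\le\kappa_l$, the overlap contains a ball of radius $\kappa_l/6$. This gives the lower bound on $\Pi$.

The derivative of the overlap volume is $-\pi h^2$. Here $h$ is the height, over the side $q$, of the triangle with sides $q,\kappa,\kappa'$, and $h=0$ if there is no such triangle. Thus

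$$
-\Pi'(q)=\frac1{8\pi^2}\iint h^2\,d\nu\,d\nu ,
$$

which is nonnegative, bounded and continuous for $q>0$. If all three sides lie in $J_i$, the triangle is uniformly nondegenerate and $h\ge c\kappa_i$. This gives the lower bound on $-\Pi'$.

Finally, $h\le\min(\kappa,\kappa')$, and $h=0$ unless $\max(\kappa,\kappa')\ge q/2$. Therefore

$$
-\Pi'(q)\le C\sum_{l:\,\kappa_l\ge q/2}\ \sum_{l'\ge l}\kappa_l^{-1}(\kappa_{l'}/\kappa_l)^{1/2}\beta_l\beta_{l'}\le Cb/q .
$$

(c) Let $z_+=\sum_{i\ge p}\kappa_i^{-1/2}\beta_i^3$. Hölder's inequality gives $b/2\le z_+^{2/3}(3\kappa_p)^{1/3}$, so $z_+\ge c\kappa_p^{-1/2}b^{3/2}$. On the other hand, $z-z_+\le\kappa_p^{-1/2}b^{3/2}$.

(d) Sum the inequalities $\nu(J_i)\le z^{1/3}\kappa_i^{-4/3}$ over the indices with $\kappa_i\ge k$. ∎

**Lemma 3.** *Let $F$ be bounded, radial, Lipschitz, and continuously differentiable for $q>0$. Define $S$ as in (4). Then*

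$$
S(0)-S(k)=\frac12\int_q[\hat G_s(q)-\hat G_s(q+k)]\,[F(q)-F(q+k)], \tag{5}
$$

$$
\lim_{k\to0}\frac{6[S(0)-S(k)]}{k^2}=-\frac1{2\pi^2}\int\kappa^2F'(\kappa)\,d\nu(\kappa). \tag{6}
$$

*Proof.* Expanding the product and using evenness gives (5). Suppose first that $\hat G_s$ is the indicator function of a ball of radius $\kappa$. The first bracket is then supported on a layer of thickness $k|\cos\theta|$ along the sphere, to leading order, where $\theta$ is the angle between $q$ and $k$. On this layer the product of the brackets is $-k|\cos\theta|F'(\kappa)+o(k)$. Integration over the sphere gives (6) for one ball. The layer has volume at most $C\kappa^2k$ and $F$ is Lipschitz, so dominated convergence allows the integration over $\nu$. ∎

Since $0\le1-\sin(k|x|)/(k|x|)\le2k^2w_k(x)$, Lemmas 1(b) and 2(a), together with (ii), give

$$
|D_j(k)|\le Ck^2(1+b)^{j-2}\,[z(k)+\epsilon]. \tag{7}
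$$

We also note the geometric sum

$$
\sum_i\min(1,k^2/\kappa_i^2)\,\kappa_i^{3/2}\le Ck^{3/2}. \tag{8}
$$

Two observations will be used to conclude the proofs.

**A bounded bubble forces a gap.** Suppose $b\le K$. By (2), (7) and (8), we have $A(k)\le r+C_Kk^{3/2}$ for $k\le k_1=\min(1,k_0)$. Hence

$$
CK\ge\|G_s\|_2^2\ge\int_{k\le k_1}\frac1{(r+C_Kk^{3/2})^2}\ge c_K\ln\frac{k_1}{r^{2/3}} .
$$

This bounds $r$ from below by a positive constant depending on $K$. It therefore remains to treat

$$
r\le1,\qquad b\ge K, \tag{9}
$$

where $K\ge2$ is a large constant of our choice. The constants below do not depend on $K$.

**A bounded curvature forces a gap.** In the classical case, with $r\le1$,

$$
z\le C\ \text{ and }\ A(k)\le r+Ck^2\quad\Longrightarrow\quad r\ge c. \tag{10}
$$

Indeed, Lemma 2(d) at $k=\sqrt r$ gives $c/r\le Cr^{-2/3}$.

### 3.2 Odd orders

Let $n\ge3$ be odd and assume (9). By Lemma 1(b) and dominated convergence,

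$$
Z_j=\lim_{k\to0}\frac{6D_j(k)}{k^2}=\sum_{|\Gamma|=j}c_\Gamma\sum_eI_\Gamma[e\to|x|^2]
$$

exists. Condition (i) says that $A$ has its minimum at the origin. By (2), this implies

$$
Z_n\le6+\sum_{j<n}|Z_j|,\qquad|Z_j|\le Cb^{j-2}(z+\epsilon). \tag{11}
$$

Let $Z_n^s$ denote $Z_n$ with $G_s$ in place of $G$ on every line. We claim that each term of $Z_n^s$ is nonnegative.

To see this, write $I_\Gamma[e\to e^{ik\cdot x}]$ as an integral over loop momenta and decompose each $\hat G_s$ into balls. For fixed radii, the conditions on the lines define a convex, centrally symmetric set in the space of the loop momenta and $k$. The integral is proportional to the volume of its section at $k$. By Prékopa's theorem, that marginals of log-concave functions are log-concave [15], this volume is log-concave in $k$. It is also even, so it is largest at $k=0$. This proves the claim.

We may therefore keep only the ring diagram. Opening one of its lines gives the function $S$ with $F=\Pi^{n-1}$. By (6) and Lemma 2(b,c),

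$$
Z_n^s\ge c\int\kappa^2\,\Pi^{n-2}|\Pi'|\,d\nu\ge cb^{n-2}\sum_{i\ge p}\kappa_i^{-1/2}\beta_i^3\ge cb^{n-2}z. \tag{12}
$$

In the classical case, (11) and (12) give $cb^{n-2}z\le6+Cb^{n-3}z$. For large $K$ this implies $b^{n-2}z\le C$. Then (2) and (7) give $A(k)\le r+Ck^2$, and (10) yields $r\ge c$.

In the general case, Lemma 2(c) and $\kappa_p\le k_0$ give $z\ge cb^{3/2}$, so $z\ge1$ for large $K$. Each term in the expansion of $Z_n-Z_n^s$ has $G'$ on at least one line. In Lemma 1(b), that line lies either outside the triple $P$ or inside it. By (ii),

$$
|Z_n-Z_n^s|\le Cb^{n-5/2}z+Cb^{n-2}z^{2/3}.
$$

Combine this with (11) and (12), and divide by $b^{n-2}z$. The result is $c\le Cb^{-1/2}$, which is false for large $K$. So (9) cannot occur, and Theorem 1 is proved for odd $n$.

### 3.3 Even orders

Let $n$ be even and assume (9). For $0<\kappa\le\kappa_p$, let $\hat\psi$ be constant on the ball of radius $\kappa$ and zero outside, with $\int_k\hat\psi=1$. Then $\|\psi\|_\infty=\psi(0)=1$.

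Let $H_n^s$ denote $H_n$ with $G_s$ in place of $G$. Lemma 1(a) gives

$$
|H_j|\le Cb^{j-1},\qquad|H_n-H_n^s|\le Cb^{n-3/2}.
$$

Every term of $H_n^s$ has a nonnegative integrand in momentum space. Keep only the ring diagram, with $\psi$ on both lines of one bubble. A fixed fraction of the unit mass of $\hat\psi*\hat\psi$ lies in $q\le\kappa$. Hence, by Lemma 2(b),

$$
H_n^s\ge c\int_q(\hat\psi*\hat\psi)\,\Pi^{n-1}\ge c\,\Pi(\kappa)^{n-1}\ge cb^{n-1}.
$$

The term $H_n$ enters (3) with a minus sign, and $\int_k\hat\psi^2A^2\le C\kappa^{-3}A(\kappa)^2$. For large $K$, stability therefore requires

$$
A(\kappa)\ge c\,\kappa^{3/2}b^{(n-1)/2}\qquad(0<\kappa\le\kappa_p). \tag{13}
$$

Since $\nu(J_i)\le1/A(\kappa_{i+1})$, it follows that

$$
\beta_i\le Cb^{-(n-1)/2}\qquad(i\ge p). \tag{14}
$$

We now show that the Dyson equation cannot make $A$ as large as (13) demands. Split $z(k)$ at the index $p$ and use (8) and (14):

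$$
k^2z(k)\le Ck^{3/2}b^{-3(n-1)/2}+k^2\kappa_p^{-1/2}b^{3/2}.
$$

We also have $\epsilon\le C\kappa_p^{-1/2}b^{3/2}$, because $\kappa_p\le k_0$. Thus (2) and (7) give

$$
A(k)\le r+k^2+Ck^{3/2}\Big[b^{-(n+1)/2}+(k/\kappa_p)^{1/2}\,b^{n-1/2}\Big].
$$

At $\kappa_*=\min(1,\kappa_pb^{-2n})$ this yields $A(\kappa_*)\le r+C\kappa_*^{3/2}$. Comparing with (13), we find for large $K$

$$
r\ge2\kappa_*^{3/2}.
$$

Since $r\le1$, we have $\kappa_*<1$, and so $\kappa_*=\kappa_pb^{-2n}$.

It remains to add up the bubble. As $\nu(J_i)\le1/r$, the indices with $\kappa_i\le\kappa_*$ contribute at most $C\kappa_*^3/r^2\le C$ to $\sum_i\beta_i^2$. There are at most $C\ln b$ indices with $\kappa_*<\kappa_i\le\kappa_p$, and each obeys (14). Consequently

$$
\frac b2\le\sum_{i\ge p}\beta_i^2\le C+Cb^{1-n}\ln b .
$$

This is false for large $K$. So (9) cannot occur, and the proof of Theorem 1 is complete. ∎

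### 3.4 Particle-hole and FLEX

The derivatives of $\mathcal K_{\rm ph}$ and $\mathcal K_{\rm FLEX}$ are bounded on $[0,\infty)$ and tend to $2$ and $4$, respectively. In both cases, $\mathcal K'(t)\ge1$ for all $t$ above some $t_0$.

For $F=\Pi$ the two brackets in (5) have the same sign, and (5) equals $D_2(k)/2$. Since $\mathcal K$ is Lipschitz, (5) and (7) give, for $F=\mathcal K(\Pi)$,

$$
|S(0)-S(k)|\le CD_2(k)\le Ck^2z(k). \tag{15}
$$

A bounded bubble therefore forces a gap exactly as before, and we may assume (9).

Because $A$ has its minimum at the origin, (4) and (6) imply

$$
\frac1{2\pi^2}\int\kappa^2\,\mathcal K'(\Pi(\kappa))\,|\Pi'(\kappa)|\,d\nu(\kappa)\le6 .
$$

For large $K$ we have $\Pi\ge cb\ge t_0$ on every $J_i$ with $i\ge p$. By Lemma 2(b,c), these intervals contribute at least $cz$.

An interval $J_i$ can contribute negatively only if $\Pi<t_0$ somewhere on it. In that case $i<p$, and Lemma 2(b) gives $\beta_i\le C$. Its contribution is then at most

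$$
C\kappa_i^2\cdot\kappa_i^{-1}b\cdot\kappa_i^{-3/2}\beta_i\le C\kappa_i^{-1/2}b
$$

in absolute value. Summing over $i<p$ and using Lemma 2(c), the negative contributions total at most $C\kappa_p^{-1/2}b\le Cb^{-1/2}z$.

For large $K$ we conclude that $z\le C$. Then (15) gives $A(k)\le r+Ck^2$, and (10) proves Theorem 2. ∎

### 3.5 Existence of normal solutions

We now prove Proposition 3. It suffices to solve the subtracted equation (2) or (4) at a given $r$, since the Dyson equation at $k=0$ then determines $\mu$.

(a) Consider the Lipschitz functions on $[0,\Lambda]$ with $A(0)=r$ and $k\le A'(k)\le3k$. They form a compact convex subset of $C[0,\Lambda]$. For these functions $\beta_i\le C\kappa_i^{3/2}/(r+\kappa_i^2)$, so

$$
b\le Cr^{-1/2},\qquad z\le Cr^{-1}.
$$

The $k$-derivative of $\sin(k|x|)/(k|x|)$ is bounded by $k|x|^2$. Lemmas 1(b) and 2(a) then give $|D_j'(k)|\le Ckb^{j-2}z\le Ckr^{-j/2}$. For large $r$, the right side of (2) therefore maps the set into itself. The map is continuous by Lemma 1(a), because uniform convergence of $A$ implies convergence of $G$ in $L^2$ and $L^\infty$. Schauder's theorem provides a fixed point, which satisfies (i).

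By the Cauchy-Schwarz inequality, $\|\psi\|_\infty^2\le Cb\int_k\hat\psi^2A^2$. Lemma 1(a) then gives $|H_j|\le Cb^j\int_k\hat\psi^2A^2$, and (iii) follows for large $r$.

(b) Suppose that $A(0)=r$ and that $A(k)-k^2$ is nondecreasing. For $\mathcal K_2$ and $\mathcal K_{\rm pp}$, the function $-\mathcal K(\Pi)$ is nonnegative and radially nonincreasing. Its convolution with $\hat G_s$ has the same properties, as one sees by decomposing both into balls. Thus $S(k)-S(0)$ is nondecreasing. Since $\hat G_s\le1/r$, its Lipschitz constant is bounded in terms of $r$ and $\Lambda$ alone. Schauder's theorem applies again, on the set of functions $A$ with these properties and this Lipschitz bound for $A(k)-k^2$. ∎

## 4. Final remarks and perspectives

In HF theory the normal solution does reach $r=0$, and the anomaly appears on the condensed side [1]. At every higher order it appears already in the normal phase. Before the susceptibility exceeds a fixed multiple of $g^{-2}$, a regular normal branch must end, lose its single peak, or become unstable. If $\kappa_T$ diverges along a stable single-peaked branch, it does so at finite susceptibility, so the divergence cannot mark the critical point of BEC. In particular, the nearly critical second-order solutions of Proposition 3(b) are unstable.

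The instability at even orders is related to the negative compressibility discussed in [1]. In the classical-field theory, let $\hat\psi=\partial\hat G/\partial(2m\mu)$ along a smooth branch. Differentiating the Dyson equation gives $Q(\psi,\varphi)=\int_k\hat\varphi$ for the bilinear form associated with (3). Thus $Q(\psi)$ has the sign of $\kappa_T$, and $\psi$ is $Q$-orthogonal to all variations that preserve the density. If $Q$ is strictly positive on those variations and $\kappa_T\ge0$, it follows that $Q\ge0$. A violation of (iii) therefore means either that $\kappa_T<0$, or that strict stability fails even at fixed density.

The proof of Theorem 1 uses very little about the weights $c_\Gamma$. It needs only that those of highest order are nonnegative and that a ring diagram is among them. The weights of orders $2,\dots,n-1$ may be arbitrary real numbers, on which the constant then depends. Readjusting the lower-order couplings, or truncating the ring or ladder series at any finite order $n\ge2$, cannot restore the transition.

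The results have three limits. First, they exclude a continuous approach to criticality, but they do not construct the condensed phase or locate a coexistence line. Second, they say nothing about momentum distributions that fail to decrease in every fixed neighbourhood of the origin. Third, they concern the self-consistent propagator. In truncations by loop number, the curvature of the effective potential can vanish while this propagator keeps its gap [16], and such a transition is outside our criterion.

Theorem 2 shows that summing infinitely many diagrams is not sufficient either. The ladder kernel stays bounded when the bubble grows, and by Proposition 3(b) it admits arbitrarily small gaps at bounded density. The $1/N$ schemes [9,10] screen the interaction in a similar way. Whether the nearly critical solutions of these screened theories are stable, and whether they join a condensed branch with a monotone isotherm, remains to be proved.
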